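\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\dS}{\mathbb S}
\newcommand{\dP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfe}{\mathbf e}
\newcommand{\T}{\intercal}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wind}{wind}

\title{Outliers of noisy Toeplitz matrices\\ under a second moment assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

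\begin{abstract}
Add to a Toeplitz matrix a random matrix whose entries, in some orthonormal basis, are iid, centered and of variance $\sigma_n^2/n$. We identify the limits of the outlier eigenvalues with no further assumption on the law of the entries or on the basis. Where the symbol winds $\pm d$ times, they are the zeros of the determinant of a $d\times d$ random analytic matrix built from the kernel of a Toeplitz operator. This settles a conjecture of Bordenave, Capitaine and Chapon: their limit theorems need no higher moment, no symmetry and no density, while their no-outlier theorem holds in probability but can fail almost surely as soon as the fourth moment is infinite. We also treat symbols which are not banded, under a decay condition shown to be sharp, and, for banded symbols, noise which vanishes at an arbitrary exponential rate.
\end{abstract}

\tableofcontents

\section{Introduction}

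\subsection{Perturbation of Toeplitz matrices}

Let $\mu$ be the uniform probability measure on the unit circle $\dS^1$ and let $\bfa\colon\dS^1\to\C$ be continuous, with Fourier coefficients $a_k=\int\bfa(\lambda)\lambda^{-k}d\mu$. We write $T_n(\bfa)=(a_{j-i})_{1\le i,j\le n}$, and $T(\bfa)=(a_{j-i})_{i,j\ge1}$ for the corresponding operator on $\ell^2$. The symbol $\bfa$ is \emph{banded} if it is a Laurent polynomial. Our object is the spectrum of
\[
M_n=T_n(\bfa)+\frac{\sigma_n}{\sqrt n}\,U_nX_nU_n^*,
\]
where $\sigma_n>0$ tends to some $\sigma\in[0,\infty)$, $U_n$ is a deterministic unitary matrix and $X_n=(X_{ij})_{1\le i,j\le n}$ is random.

For $z,z'\notin\bfa(\dS^1)$ and $\delta\in\mathbb Z$, put
\begin{gather*}
\theta(z,z')=\int\frac{d\mu}{(\bfa-z)\overline{(\bfa-z')}},\\
\cR_{\sigma,\delta}=\{z\notin\bfa(\dS^1):\ \sigma^2\theta(z,z)<1,\ \wind(\bfa-z)=\delta\},
\end{gather*}
where $\wind$ is the winding number around $0$. For banded symbols, the open sets $\cR_{\sigma,\delta}$ partition the complement of the support of the limiting spectral distribution, see \cite[Lemma 1.1]{BCC}. The eigenvalues of $M_n$ in these sets are the \emph{outliers}.

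\subsection{Assumptions on the noise matrix}

The following assumption is in force everywhere, and it is the only one we make on the noise.
\begin{enumerate}
\item[$(H_0)$] The $(X_{ij})_{i,j\ge1}$ are iid complex random variables with $\E X_{11}=0$ and $\E|X_{11}|^2=1$.
\end{enumerate}
We set $\varrho=\E X_{11}^2$.

Two general limit theorems are known for the point process of outliers, both for banded symbols. Basak and Zeitouni \cite{BZ} treat $U_n=I_n$ and $\sigma_n=n^{-\gamma}$, $\gamma>0$, under $(H_0)$ and the anti-concentration bound $\sup_x\dP(|X_{11}-x|\le\veps)\le C\veps^\eta$, which excludes atoms. Bordenave, Capitaine and Chapon \cite{BCC}, extending \cite{BC}, allow any $\sigma\ge0$ with $\sigma_n^{1/n}\to1$. They require all moments to be finite, and either a symmetric law or the Fourier basis. They show that their limit is well defined when it is driven by a Gaussian field, or when $U_n=I_n$ and $X_{11}$ has a density. They conjecture \cite[Section 1.2]{BCC} that $(H_0)$ can replace the moment and symmetry assumptions in their three main theorems.

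For non-banded symbols, and for exponentially small noise, results on the limiting spectral distribution can be found in \cite{SV2,Basak}. We are not aware of a limit theorem for the point process of outliers in either case.

\subsection{Stable region}

By \cite[Theorem 1.1]{BCC}, if $\bfa$ is banded and $\E|X_{11}|^4<\infty$, then almost surely a compact subset of $\cR_{\sigma,0}$ contains no eigenvalue of $M_n$ for $n$ large. Here is what happens under $(H_0)$.

\begin{thm}\label{th:stable}
Let $\bfa$ be continuous.
\begin{enumerate}[(i)]
\item If $\Gamma\subset\cR_{\sigma,0}$ is closed in $\C$, the probability that $M_n$ has an eigenvalue in $\Gamma$ tends to $0$.
\item If $\sigma>0$, $\bfa$ is not constant and $\E|X_{11}|^4=\infty$, there are permutation matrices $U_n$ and a compact set $\Gamma\subset\cR_{\sigma,0}$ such that, almost surely, $M_n$ has an eigenvalue in $\Gamma$ for infinitely many $n$.
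\end{enumerate}
\end{thm}

For $\sigma>0$, the fourth moment is therefore necessary and sufficient for the almost sure statement of \cite{BCC} to hold in every basis. Part (i) was known for $\bfa=0$ \cite{BCG}, and for banded symbols with $\sigma=0$ and $U_n=I_n$ \cite{BZ}.

\subsection{Unstable region}

Let $J_n$ be the permutation matrix which reverses the order of the coordinates. Conjugation by $J_n$ replaces $(\bfa(\lambda),U_n)$ by $(\bfa(1/\lambda),J_nU_n)$ and changes the sign of the winding number. We may thus restrict ourselves to $\delta=d\ge1$. Fix a connected open set $\Omega$ whose closure is a compact subset of $\cR_{\sigma,d}$.

\paragraph{The kernel of the Toeplitz operator.}
For $z\in\bar\Omega$, the symbol
\[
\bfb_z(\lambda)=\lambda^{-d}(\bfa(\lambda)-z)
\]
has winding number $0$, so $T(\bfb_z)$ is invertible. Let $\Phi(z)$ be the $\infty\times d$ matrix formed by the first $d$ columns of $T(\bfb_z)^{-1}$, and let $\Phi_n(z)$ consist of its first $n$ rows. Deleting the first $d$ rows of $T(\bfb_z)$ leaves $T(\bfa)-z$. Hence the columns of $\Phi(z)$ are a basis of $\ker(T(\bfa)-z)$, analytic in $z$. For instance, $\bfa(\lambda)=\lambda$ gives $\Phi(z)=(1,z,z^2,\ldots)^\T$.

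\paragraph{The limiting matrix field.}
Let $\cH_d(\Omega)$ be the space of analytic maps $\Omega\to M_d(\C)$, with locally uniform convergence. The kernels of a random element $F$ of this space are
\[
K_F(z,z')=\big(\E[F_{pq}(z)\overline{F_{p'q'}(z')}]\big)_{pq,p'q'},\qquad
K'_F(z,z')=\big(\E[F_{pq}(z)F_{p'q'}(z')]\big)_{pq,p'q'}.
\]
The basis will enter only through
\begin{equation}\label{eq:Ln}
L_n(z)=\Phi_n(z)^\T J_nU_nX_nU_n^*\Phi_n(z)\quad\text{and}\quad
\theta'_n(z,z')=\frac1n\Tr\big(H_n(z)H_n(z')^\T\big),
\end{equation}
where $H_n(z)=U_n^*T_n(1/(\bfa-z))U_n$. Since $(U_n)$ is arbitrary, subsequences are needed. We call a subsequence \emph{regular} if along it $L_n$ converges in law in $\cH_d(\Omega)$ to some $L$, and $\theta'_n$ converges pointwise to some $\theta'$. Every subsequence contains a regular one, see Subsection \ref{sub:RAF}.

Given a regular subsequence, put $\vartheta=\sigma^2\theta$ and $\vartheta'=\sigma^2\theta'$. Let $G$ be the centered Gaussian element of $\cH_d(\Omega)$, independent of $L$, with kernels
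\begin{equation}\label{eq:G}
K_G=\frac{\vartheta}{1-\vartheta}\,K_L,\qquad
K'_G=\frac{\varrho\vartheta'}{1-\varrho\vartheta'}\,K'_L .
\end{equation}
Its existence is shown in the proof. Note that $G=0$ when $\sigma=0$.

\paragraph{Convergence of outlier eigenvalues.}
We can now state the main result.

\begin{thm}\label{th:main}
Assume $(H_0)$ and one of the following conditions:
\begin{enumerate}[(a)]
\item $\bfa$ is banded and $\sigma_n^{1/n}\to1$;
\item $\bfa$ is continuous and, for some $\gamma\ge0$, $\liminf_n n^\gamma\sigma_n>0$ and $\sum_{|k|\ge n}|a_k|^2=o(n^{-1-2\gamma})$.
\end{enumerate}
Then, along any regular subsequence, the function
\[
\varphi(z)=\det\big(L(z)+G(z)\big)
\]
is almost surely not identically zero, and the point process of eigenvalues of $M_n$ in $\Omega$ converges in law to the point process of zeros of $\varphi$.
\end{thm}

When $\sigma>0$, condition (b) covers all continuous symbols with $\sum_k|k||a_k|^2<\infty$, the regularity familiar from the strong Szeg\H{o} theorem. In the two classical bases no extraction is needed (Subsection \ref{sub:main}).
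\begin{itemize}
\item If $U_n=I_n$, then $L(z)=\Phi(z)^\T X\Phi(z)$, where $X=(X_{ij})_{i,j\ge1}$, and $\theta'(z,z')=\int(\bfa(\lambda)-z)^{-1}(\bfa(\bar\lambda)-z')^{-1}d\mu$.
\item If $U_n$ is the discrete Fourier matrix or its adjoint, then $L+G$ is centered Gaussian with kernels $(\Phi(z)^\T\overline{\Phi(z')})^{\otimes2}/(1-\sigma^2\theta(z,z'))$ and $0$, whatever the law of $X_{11}$.
\end{itemize}

The limit in \cite{BCC} is expressed through another matrix field, whose size is the bandwidth. Our arguments give the conjecture in that form too.

\begin{cor}\label{cor:BCC}
Theorems 1.2 and 1.3 of \cite{BCC} hold under $(H_0)$ alone, for any $(U_n)$. Moreover, the limiting function in Theorem 1.3 of \cite{BCC} is almost surely not identically zero, for every accumulation point.
\end{cor}

In condition (b), one cannot replace $o$ by $O$.

\begin{prop}\label{prop:sharp}
Let $\gamma\ge0$, $\sigma_n=n^{-\gamma}/8$, $U_n=I_n$, and let $X_{11}$ be standard complex Gaussian. There is a continuous symbol with $\sum_{|k|\ge n}|a_k|^2=O(n^{-1-2\gamma})$ for which the conclusion of Theorem \ref{th:main} is false.
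\end{prop}

\paragraph{Exponentially small noise.}
The range $\sigma_n=\alpha^n$, $0<\alpha<1$, is singled out in \cite{BCC} as an open direction. The description above survives if winding numbers are computed on other circles. For a Laurent polynomial $f$ and $t>0$, put $f^{[t]}(\lambda)=f(t\lambda)$. For $z\notin\bfa(t\dS^1)$, put $\delta_t(z)=\wind(\bfa^{[t]}-z)$.

\begin{thm}\label{th:exp}
Assume $(H_0)$, that $\bfa$ is banded, and that $\sigma_n^{1/n}\to\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item With probability tending to $1$, $M_n$ has no eigenvalue in a given closed subset of $\C$ contained in $\bigcup_{\alpha<t<1/\alpha}\{\delta_t=0\}$.
\item Let $d\ge1$ and let $\Omega$ be a connected open set with compact closure in $\{\delta_\alpha=d\}$. Define $L_n$ by \eqref{eq:Ln}, now with
\[
\Phi(z)_{ip}=\alpha^{i-p}\big(T(\bfb_z^{[\alpha]})^{-1}\big)_{ip},\qquad i\ge1,\quad 1\le p\le d.
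\]
Along any subsequence where $L_n$ converges in law to some $L$, the function $\det L$ is almost surely not identically zero, and the point process of eigenvalues of $M_n$ in $\Omega$ converges in law to that of its zeros.
\end{enumerate}
\end{thm}

Conjugation by $J_n$ takes care of the sets $\{\delta_{1/\alpha}=-d\}$. As $\delta_t(z)$ is nondecreasing in $t$, the points not covered lie on the curves $\bfa(\alpha^{\pm1}\dS^1)$ or in the set where no $\delta_t$ vanishes. The latter is the limit of the spectra of $T_n(\bfa)$, by \cite{SS}.

\subsection{Overview of the proofs}

\paragraph{Step 1: a bordered matrix.}
The matrix $T_n(\bfa)-z$ is a block of the well-conditioned matrix $T_{n+d}(\bfb_z)$. This factors $\det(M_n-z)$ into a nonzero deterministic term, a determinant $\det(I-B_n(z)X_n)$ and a $d\times d$ determinant. The condition $\sigma^2\theta(z,z)<1$ says precisely that the Hilbert--Schmidt norm of $B_n(z)$ has a limit less than $1$.

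\paragraph{Step 2: ratios of determinants.}
The $d\times d$ determinant involves $(I-B_nX_n)^{-1}$. Under $(H_0)$, the terms of its Neumann series need not be integrable. We write its entries as ratios of determinants instead. Both numerator and denominator are multilinear in the $X_{ij}$, so their second moments are explicit and truncation is harmless. The limit of the denominator is an exponential, and so has no zeros.

\paragraph{Step 3: the deterministic term.}
The $d\times d$ determinant also contains a corner of $T_{n+d}(\bfb_z)^{-1}$. We bound it by the Fourier tails of $\bfa$, using finite sections in $L^4$.

\paragraph{Step 4: non-degeneracy.}
Eigenvectors of $T(\bfa)$ for distinct eigenvalues are linearly independent. It follows that, for all but countably many $z$, no nonzero linear form in $L(z)$ reduces to a finite combination of copies of $X_{11}$. A resampling argument then replaces the density assumption.

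\paragraph{Comparison with other methods.}
The reduction to a small matrix field, and its splitting into a linear and a Gaussian part, come from \cite{BC,BCC}, where $T_n(\bfa)$ is compared with a circulant matrix. Bordered matrices (Grushin problems) are the main tool of Sj\"ostrand and Vogel \cite{SV1,SV2}. The bordering used here is classical for Toeplitz determinants with nonzero winding number, see \cite{BW}. The orthogonality of the minors of $X_n$ is exploited in \cite{BZ}. Its combination with truncation and a central limit theorem for traces is the method of Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG} for scalar $B_n$; finite rank deformations are treated by Han \cite{Han}. Proposition \ref{prop:CLT} is a variant of \cite[Theorem 6.1]{BCC} which includes traces and needs two moments only. We prove it by cumulants. The differencing in Step 4 is a form of the decoupling used in polynomial Littlewood--Offord theory \cite{CTV}.

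\paragraph{Some perspectives.}
The bases in Theorem \ref{th:stable}(ii) are built for the purpose. We do not decide whether outliers are almost surely absent under $(H_0)$ for the particular choice $U_n=I_n$. Discontinuous symbols are also left aside.

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} contains the factorization and the statement of our probabilistic tool, Theorem \ref{th:res}. Sections \ref{sec:stable} and \ref{sec:unstable} deduce the results above from it. It is proved in Section \ref{sec:CLT}. Three auxiliary facts are collected in the appendix.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

We denote by $\|\cdot\|$ the operator or Euclidean norm, by $\|\cdot\|_\HS$ the Hilbert--Schmidt norm, and by $(\bfe_i)$ the canonical basis. Constants $C,c>0$ do not depend on $n$. A sequence of variables $Y_n\in[0,\infty]$ is \emph{bounded in probability} if $\lim_{x\to\infty}\limsup_n\dP(Y_n>x)=0$.

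We will use two identities. The first is $J_mT_m(f)J_m=T_m(f)^\T$. For the second, if $f$ is a Laurent polynomial, then $T_m(f)$ and $T_m(f^{[t]})$ are conjugate by the diagonal matrix with entries $t^i$, so that
\begin{equation}\label{eq:conj}
\big(T_m(f)^{-1}\big)_{ij}=t^{i-j}\big(T_m(f^{[t]})^{-1}\big)_{ij}.
\end{equation}

\subsection{Preliminaries on Toeplitz matrices}

Call $f$ \emph{admissible} if it is continuous, does not vanish on $\dS^1$, and has winding number $0$. We take the following classical theorem of Gohberg and Feldman from \cite[Chapters 1 and 2]{BS}. If $f$ is admissible, then $T(f)$ is invertible, $\limsup_m\|T_m(f)^{-1}\|<\infty$, and each fixed column of $T_m(f)^{-1}$ converges in $\ell^2$ to the corresponding column of $T(f)^{-1}$.

\begin{lem}\label{le:stab}
Let $\mathcal K$ be a set of admissible symbols which is compact for the uniform norm. There are $\eta>0$, $C$ and $m_0$ such that, for $m\ge m_0$ and $f,g$ in the uniform $\eta$-neighborhood $\cN$ of $\mathcal K$,
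\[
\|T_m(f)^{-1}\|\le C,\qquad
\max_{i,j}\big|\big(T_m(f)^{-1}-T_m(g)^{-1}\big)_{ij}\big|\le C\|f-g\|_{L^2(\mu)}.
\]
\end{lem}

\begin{proof}
For $x\in\C^m$, let $\hat x(\lambda)=\sum_jx_j\lambda^{-j}$ and $|x|_4=\|\hat x\|_{L^4(\mu)}\ge\|x\|$. In these terms, $T_m(h)$ is multiplication by $h$ followed by projection on an interval of frequencies. By the theorem of M.~Riesz, $|T_m(h)x|_4\le C\|h\|_\infty|x|_4$ with an absolute constant.

Fix $f\in\mathcal K$. If $u,v$ are Laurent polynomials uniformly close enough to $1/f$ and $f$, then $I-T_m(1/f)T_m(f)$ differs from $T_m(uv)-T_m(u)T_m(v)$ by an operator of norm at most $1/2$ for $|\cdot|_4$, for all $m$. The matrix $T_m(uv)-T_m(u)T_m(v)$ has bounded entries and vanishes outside corners of bounded size. Therefore
\[
|x|_4\le C|T_m(f)x|_4+C\|x\|+\tfrac12|x|_4 .
\]
For large $m$ we have $\|x\|\le C\|T_m(f)x\|\le C|T_m(f)x|_4$. So $T_m(f)^{-1}$ is bounded uniformly in large $m$, for both norms. A Neumann series and compactness extend this uniformly to some $\cN$.

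For $f,g\in\cN$, let $x=T_m(g)^{-1}\bfe_j$ and $y=J_mT_m(f)^{-1}J_m\bfe_i$. Then $y^\T$ is the $i$-th row of $T_m(f)^{-1}$, and $|x|_4,|y|_4\le C$ because $J_m$ preserves $|\cdot|_4$. The entry to be estimated is
\[
y^\T T_m(g-f)x=\int(g-f)(\lambda)\,\hat x(\lambda)\,\hat y(\bar\lambda)\,d\mu,
\]
and H\"older's inequality ends the proof.
\end{proof}

\subsection{Factorization of the characteristic polynomial}

Let $d\ge0$ and $m=n+d$. The lower left $n\times n$ block of $T_m(\bfb_z)$ is $T_n(\bfa)-z$. When $T_m(\bfb_z)$ is invertible, write
\[
T_m(\bfb_z)^{-1}=\begin{pmatrix}\Psi_n(z)&A_n(z)\\ E_n(z)&J_d\Psi_n(z)^\T J_n\end{pmatrix},
\]
with $A_n$ of size $n\times n$ and $E_n$ of size $d\times d$. The form of the last block comes from $J_mT_mJ_m=T_m^\T$. Put
\begin{equation}\label{eq:BPQ}
B_n=-\frac{\sigma_n}{\sqrt n}U_n^*A_nU_n,\qquad P_n=U_n^*\Psi_n,\qquad Q_n=\Psi_n^\T J_nU_n,
\end{equation}
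and
\begin{equation}\label{eq:DW}
D_n=\det(I-B_nX_n),\qquad W_n=Q_nX_n(I-B_nX_n)^{-1}P_n .
\end{equation}

Add $V=\sigma_nU_nX_nU_n^*/\sqrt n$ to the lower left $n\times n$ block of $T_m(\bfb_z)$. By Sylvester's identity, the determinant is multiplied by $\det(I+A_nV)=D_n$. If $D_n\ne0$, Woodbury's formula shows that the lower left $d\times d$ corner of the inverse becomes
\[
E_n-J_d\Psi_n^\T J_nV(I+A_nV)^{-1}\Psi_n=E_n-\frac{\sigma_n}{\sqrt n}J_dW_n .
\]
Jacobi's formula for the minors of an inverse then gives, with a sign independent of $z$,
\begin{equation}\label{eq:factor}
\det(M_n-z)=\pm\Big(\frac{\sigma_n}{\sqrt n}\Big)^{d}\det T_m(\bfb_z)\,D_n(z)\,
\det\Big(W_n(z)-\frac{\sqrt n}{\sigma_n}J_dE_n(z)\Big).
\end{equation}
For $d=0$ the last factor is $1$.

\begin{lem}\label{le:trace}
Let $\bfa$ be continuous, $d\ge0$, and let $\Omega$ be open with compact closure in $\cR_{\sigma,d}$. For $n$ large, $T_m(\bfb_z)^{-1}$ exists and is uniformly bounded on $\bar\Omega$. For $z,z'\in\Omega$ we have $\|\Psi_n(z)-\Phi_n(z)\|\to0$ and
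\[
\Tr B_n(z)B_n(z')^*\to\sigma^2\theta(z,z'),\qquad
\Tr B_n(z)B_n(z')^\T-\sigma^2\theta'_n(z,z')\to0 .
\]
The convergence of the traces is locally uniform.
\end{lem}

\begin{proof}
The first two claims follow from Lemma \ref{le:stab} and the Gohberg--Feldman theorem. Let $\Pi$ be the projection of $\ell^2(\mathbb Z)$ on the coordinates $1,\ldots,m$, and let $\mathcal L(f)=(f_{j-i})_{i,j\in\mathbb Z}$. Then $T_m(fg)-T_m(f)T_m(g)=\Pi\mathcal L(f)(1-\Pi)\mathcal L(g)\Pi$, so
\[
\|T_m(fg)-T_m(f)T_m(g)\|_\HS^2\le\|f\|_\infty^2\sum_k\min(|k|,m)|g_k|^2=o(m).
\]
With $f=\bfb_z=1/g$, we get $\|T_m(\bfb_z)^{-1}-T_m(1/\bfb_z)\|_\HS^2=o(n)$. The upper right $n\times n$ block of $T_m(1/\bfb_z)$ is $T_n(1/(\bfa-z))$. Thus $\|U_n^*A_nU_n-H_n\|_\HS^2=o(n)$. Since $\frac1n\Tr T_n(f)T_n(g)^*\to\int f\bar g\,d\mu$, the traces converge pointwise as claimed. They are uniformly bounded and analytic in $(z,\bar z')$ or in $(z,z')$, so the convergence is locally uniform.
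\end{proof}

\subsection{Resolvents under a second moment}

In the next statement $B_n$, $P_n$ and $Q_n$ are arbitrary.

\begin{thm}\label{th:res}
Assume $(H_0)$. Let $B_n,P_n,Q_n$ be deterministic analytic functions on an open set $\Omega$, of sizes $n\times n$, $n\times d$ and $d\times n$. Suppose that, for every compact $\Gamma\subset\Omega$,
\[
\lim_n\sup_\Gamma\|B_n\|=0,\qquad\limsup_n\sup_\Gamma\|B_n\|_\HS<1,\qquad
\limsup_n\sup_\Gamma(\|P_n\|+\|Q_n\|)<\infty .
\]
Define $D_n$ and $W_n$ by \eqref{eq:DW}.
\begin{enumerate}[(i)]
\item For every compact $\Gamma\subset\Omega$, $\sup_\Gamma(|D_n|+|D_n|^{-1}+\|W_n\|)$ is bounded in probability. In particular, $D_n$ has no zero in $\Gamma$ with probability tending to $1$.
\item Suppose that, along a subsequence, $Q_nX_nP_n$ converges in law to $L$ in $\cH_d(\Omega)$ and, pointwise,
\[
\Tr B_n(z)B_n(z')^*\to\vartheta(z,z'),\qquad\Tr B_n(z)B_n(z')^\T\to\vartheta'(z,z').
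\]
Then, along it, $W_n$ converges in law to $L+G$ in $\cH_d(\Omega')$ for every open $\Omega'$ with compact closure in $\Omega$. Here $G$ is centered Gaussian, independent of $L$, with kernels \eqref{eq:G}.
\end{enumerate}
\end{thm}

In (ii), $W_n$ is defined arbitrarily on the event, of vanishing probability, that $D_n$ has a zero in $\Omega'$.

\section{Stable spectrum}\label{sec:stable}

\subsection{No outliers in probability: proof of Theorem \ref{th:stable}(i)}\label{sub:stable}

If $\Gamma$ is compact, take a neighborhood $\Omega$ of $\Gamma$ with compact closure in $\cR_{\sigma,0}$. By Lemma \ref{le:trace} with $d=0$, Theorem \ref{th:res} applies to \eqref{eq:BPQ}. We conclude by \eqref{eq:factor}.

It remains to treat a neighborhood of infinity. Let $\kappa>\|\bfa\|_\infty+\sigma$. For $|\zeta|<1/\kappa$,
\begin{gather*}
\det(I-\zeta M_n)=\det(I-\zeta T_n(\bfa))\det(I-B_n(\zeta)X_n),\\
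\text{where now}\quad B_n(\zeta)=\frac{\sigma_n\zeta}{\sqrt n}U_n^*(I-\zeta T_n(\bfa))^{-1}U_n .
\end{gather*}
We have $\|B_n\|_\HS\le\sqrt n\|B_n\|\le\sigma_n/(\kappa-\|\bfa\|_\infty)$. By Theorem \ref{th:res}(i), $M_n$ has no eigenvalue of modulus at least $2\kappa$, with probability tending to $1$. \qed

\subsection{Necessity of the fourth moment: proof of Theorem \ref{th:stable}(ii)}

An entry of order $\sqrt n$ creates an outlier if it falls on a suitable diagonal. We choose $U_n$ so that this diagonal receives fresh entries for each $n$.

Pick $s\ne0$ with $a_s\ne0$, and put $R_n(z)=(z-T_n(\bfa))^{-1}$. By the Neumann series, we can fix $\kappa$ so large that $\Gamma=\{\kappa/2\le|z|\le3\kappa\}$ lies in $\cR_{\sigma,0}$ and
\begin{equation}\label{eq:Rps}
\sup_{z\in\Gamma}|z^2R_n(z)_{p,p+s}-a_s|\le|a_s|/4\qquad\text{whenever }1\le p,\,p+s\le n .
\end{equation}
The sets $\Pi_n=\{(i,n+1-i):1\le i\le n/4\}$ are pairwise disjoint. For large $n$, the set $\{1,\ldots,n\}$ contains at least $n/4$ disjoint pairs $\{p,p+s\}$. So there is a permutation matrix $U_n$ such that, for each $u=(i,j)\in\Pi_n$, we have $U_n\bfe_i=\bfe_{p+s}$ and $U_n\bfe_j=\bfe_p$ for some $p=p(u)$. Consider the events
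\[
\mathcal F_u=\big\{\kappa^2\le\sigma|a_s||X_u|/\sqrt n\le2\kappa^2\big\}\quad(u\in\Pi_n),\qquad
\mathcal F_n=\bigcup_{u\in\Pi_n}\mathcal F_u,
\]
and put $q_n=\sum_{u\in\Pi_n}\dP(\mathcal F_u)$. The $\mathcal F_n$ are independent and $\dP(\mathcal F_n)\le q_n$. We have $q_n\to0$ because $\E|X_{11}|^2<\infty$, and $\sum_nq_n=\infty$ because $\E|X_{11}|^4=\infty$.

Let $M_n^u$ be obtained from $M_n$ by replacing $X_u$ with an independent copy $X'$. Put $f_u(z)=z^2((z-M_n^u)^{-1})_{p,p+s}$, with $p=p(u)$. Let $\mathcal G_u$ be the event that $|X'|\le n^{1/4}$, that $M_n^u$ has no eigenvalue in $\Gamma$, and that $\sup_\Gamma|f_u-a_s|\le|a_s|/2$. This event is independent of $\mathcal F_u$.

We claim that $\min_{u\in\Pi_n}\dP(\mathcal G_u)\to1$. Indeed, $M_n^u$ has the law of $M_n$. For any sequence of indices $p$, the $(p,p+s)$ entry of $(z-M_n)^{-1}-R_n(z)$ is $\sigma_nW_n(z)/\sqrt n$, where $W_n$ is given by \eqref{eq:DW} with
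\[
B_n=\frac{\sigma_n}{\sqrt n}U_n^*R_nU_n,\qquad Q_n=\bfe_p^\T R_nU_n,\qquad P_n=U_n^*R_n\bfe_{p+s}.
\]
The claim thus follows from Theorem \ref{th:res}(i) and \eqref{eq:Rps}.

With $t=\sigma_n(X_u-X')/\sqrt n$, we have $M_n=M_n^u+t\,\bfe_{p+s}\bfe_p^\T$, hence
\[
z^2\det(z-M_n)=\det(z-M_n^u)\,\big(z^2-tf_u(z)\big).
\]
On $\mathcal F_u\cap\mathcal G_u$ and for $n$ large, $\kappa^2/2<|ta_s|<3\kappa^2$. Then $|t(f_u-a_s)|\le|ta_s|/2<|z^2-ta_s|$ on both boundary circles of $\Gamma$, and $z^2-ta_s$ vanishes in $\Gamma$. By Rouch\'e's theorem, $M_n$ has an eigenvalue in $\Gamma$.

Let $\mathcal E_n$ be the intersection of $\mathcal F_n$ with the event that $M_n$ has an eigenvalue in $\Gamma$. By Bonferroni's inequality,
\[
\dP(\mathcal E_n)\ge q_n\min_{u\in\Pi_n}\dP(\mathcal G_u)-q_n^2=(1-o(1))q_n,
\]
while $\dP(\mathcal E_n)\le q_n$ and $\dP(\mathcal E_n\cap\mathcal E_{n'})\le q_nq_{n'}$ for $n\ne n'$. The Kochen--Stone form of the Borel--Cantelli lemma gives
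\[
\dP(\mathcal E_n\text{ infinitely often})\ge\limsup_{N\to\infty}
\frac{\big(\sum_{n\le N}\dP(\mathcal E_n)\big)^2}{\sum_{n,n'\le N}\dP(\mathcal E_n\cap\mathcal E_{n'})}=1,
\]
as required. \qed

\section{Unstable spectrum}\label{sec:unstable}

\subsection{Decay of the corner}

\begin{prop}\label{prop:corner}
Under either condition of Theorem \ref{th:main}, $\sup_{\bar\Omega}\|E_n\|=o(\sigma_n/\sqrt n)$.
\end{prop}

\begin{proof}
Put $\veps_\ell=(\sum_{|k|\ge\ell}|a_k|^2)^{1/2}$. Below, $\ell$ runs over the powers of $2$ and all bounds are uniform in $z\in\bar\Omega$. Let $\bfa_\ell$ be the de la Vall\'ee Poussin mean of $\bfa$. It is obtained by multiplying $a_k$ by a number in $[0,1]$, equal to $1$ for $|k|\le\ell$ and to $0$ for $|k|\ge2\ell$, and it converges uniformly to $\bfa$. Put $f_\ell=\lambda^{-d}(\bfa_\ell-z)$, so that $\|f_{2\ell}-f_\ell\|_{L^2}\le\veps_\ell$.

For a Laurent polynomial $f$ with frequencies in $[-5\ell,5\ell]$, and for $t=e^{-c/\ell}$,
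\[
\|f^{[t]}-f\|_\infty\le(e^{5c}-1)\|f\|_\infty,\qquad\|f^{[t]}\|_{L^2}\le e^{5c}\|f\|_{L^2}.
\]
The first bound follows from the Taylor series of $x\mapsto f(e^{\mathrm ix})$ and Bernstein's inequality, the second from Parseval's identity. Let $\cN$ be given by Lemma \ref{le:stab} for $\mathcal K=\{\bfb_z:z\in\bar\Omega\}$. We can fix $c$ small and $\ell_0\ge d$ large so that $f_\ell^{[t]}$ and $f_{2\ell}^{[t]}$ lie in $\cN$ for all $\ell\ge\ell_0$, where $t=e^{-c/\ell}$.

Let $(i,j)$ be a position in the corner $E_n$. For $n$ large, $i-j\ge n/2$. By \eqref{eq:conj} and Lemma \ref{le:stab},
\[
\big|\big(T_m(f_{\ell_0})^{-1}\big)_{ij}\big|\le Ce^{-cn/(2\ell_0)},\qquad
\big|\big(T_m(f_{2\ell})^{-1}-T_m(f_\ell)^{-1}\big)_{ij}\big|\le C\veps_\ell\,e^{-cn/(2\ell)} .
\]
Also $T_m(f_\ell)=T_m(\bfb_z)$ for $\ell\ge2n$. Summing over $\ell$, we obtain
\[
\|E_n\|\le Ce^{-cn/(2\ell_0)}+C\sum_{\ell_0\le\ell<2n}\veps_\ell\,e^{-cn/(2\ell)} .
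\]
In case (a), only finitely many $\veps_\ell$ are nonzero, so $E_n$ is exponentially small. In case (b), put $\beta=\gamma+1/2$. After multiplication by $n^\beta$, the sum is a combination of the numbers $\ell^\beta\veps_\ell$, which tend to $0$, with weights $(n/\ell)^\beta e^{-cn/(2\ell)}$. The weights have bounded sum and each tends to $0$ as $n\to\infty$. Hence $\|E_n\|=o(n^{-\beta})$.
\end{proof}

\subsection{Non-degeneracy of the limit}

\begin{prop}\label{prop:nondeg}
Let $\Phi(z)$ be analytic on $\Omega$, with $d$ linearly independent columns in $\ker(T(\bfa)-z)\subset\ell^2$. Let $L$ be a limit in law of a subsequence of the fields $L_n$ in \eqref{eq:Ln}. For all $z$ outside a countable subset of $\Omega$, and every random matrix $Y$ independent of $L$, we have $\det(L(z)+Y)\ne0$ almost surely.
\end{prop}

\begin{proof}
We may assume that $Y$ is deterministic, and work in an open disc $O$ with closure in $\Omega$.

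\smallskip\noindent\emph{Step 1: a series for $L$.}
Let $\xi_1,\xi_2,\ldots$ be iid copies of $X_{11}$. In law, $L_n=\sum_kc_{n,k}\xi_k$, where the $c_{n,k}\in\cH_d(\Omega)$ are deterministic and $\sum_k\|c_{n,k}\|_\HS^2=\|\Phi_n\|_\HS^4$ is uniformly bounded on $O$. Label the $c_{n,k}$ by nonincreasing norm in $L^2(O)$. The mean value inequality gives $\|c_{n,k}(z)\|\le C_z/\sqrt k$ for $z\in O$.

By Montel's theorem, after an extraction each $c_{n,k}$ converges locally uniformly on $O$ to some $c_k$, and $\sum_k\|c_k(z)\|^2<\infty$. Choose $k_n\to\infty$ so slowly that $\sum_{k\le k_n}\|c_{n,k}-c_k\|^2\to0$ locally uniformly. Then $\sum_{k\le k_n}c_{n,k}(z)\xi_k$ converges in $L^2(\dP)$ to $\sum_kc_k(z)\xi_k$. The remaining sum is independent of this one, and at each $z$ its coefficients tend to $0$ uniformly in $k$. After another extraction its kernels converge, and Lindeberg's theorem applies. So $L$ has on $O$ the same finite-dimensional laws as
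\[
\tilde L(z)=\tilde G(z)+\sum_kc_k(z)\xi_k,
\]
where $\tilde G$ is a centered Gaussian field independent of the $\xi_k$.

\smallskip\noindent\emph{Step 2: exceptional points.}
Call $z\in O$ exceptional if, for some nonzero $Z\in M_d(\C)$, the variable $\Tr(Z^\T\tilde L(z))$ is almost surely a finite linear combination of the $\xi_k$. The entries of $J_nU_nX_nU_n^*$ are orthonormal in $L^2(\dP)$, and second moments pass to the limit (Subsection \ref{sub:RAF}). Hence, for finite sums,
\[
\E\Big|\sum_i\Tr\big(Z_i^\T\tilde L(z_i)\big)\Big|^2=\Big\|\sum_i\Phi(z_i)Z_i\Phi(z_i)^\T\Big\|_\HS^2 .
\]
If $Z_i\ne0$, then $\Phi(z_i)Z_i\Phi(z_i)^\T$ is nonzero, and it is an eigenvector of left multiplication by $T(\bfa)$ with eigenvalue $z_i$. The variables attached to distinct exceptional points are therefore linearly independent. They lie in a vector space of countable dimension, so there are at most countably many exceptional points.

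\smallskip\noindent\emph{Step 3: the other points.}
Let $z$ be non-exceptional. In law, $\tilde G(z)$ is a finite sum $\sum_lg_l\gamma_l$, with deterministic $g_l\in M_d(\C)$ and independent standard real Gaussian variables $\gamma_l$. Split each of these as $\gamma_l=\sum_{j\ge1}2^{-j/2}\gamma_{lj}$, with independent standard $\gamma_{lj}$. This writes $L(z)$, in law, as a series in the independent variables $\xi_k$ and $\gamma_{lj}$.

A linear form which kills all but finitely many coefficients of this series kills every $g_l$ and all but finitely many $c_k(z)$. It is then zero, since $z$ is not exceptional. So Lemma \ref{le:anti} applies to this series and to the polynomial $\det(\,\cdot+Y)$.
\end{proof}

\subsection{Convergence of the outliers: proof of Theorem \ref{th:main}}\label{sub:main}

By Lemma \ref{le:trace}, Theorem \ref{th:res} applies to \eqref{eq:BPQ}, and $Q_nX_nP_n-L_n\to0$ in $L^2(\dP)$ at each point. Along a regular subsequence, we deduce that $W_n$ converges in law to $L+G$, with $\vartheta=\sigma^2\theta$ and $\vartheta'=\sigma^2\theta'$. This holds for every continuous symbol.

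Let $\Omega'$ be a connected open set with compact closure in $\Omega$. By \eqref{eq:factor} and Theorem \ref{th:res}(i), with probability tending to $1$, the eigenvalues of $M_n$ in $\Omega'$ are, with multiplicities, the zeros of
\[
\det\Big(W_n-\frac{\sqrt n}{\sigma_n}J_dE_n\Big).
\]
By Proposition \ref{prop:corner}, this function converges in law to $\varphi$. By Proposition \ref{prop:nondeg}, there is a point $z\in\Omega'$ with $\varphi(z)\ne0$ almost surely. Hence the zeros converge in law, see Subsection \ref{sub:RAF}. As $\Omega'$ is arbitrary, the theorem is proved. \qed

\medskip
We now check the two examples. If $U_n=I_n$, then $J_nX_n$ has the law of $X_n$, and $\Phi_n^\T X_n\Phi_n\to\Phi^\T X\Phi$ in $L^2(\dP)$. Moreover $\frac1n\Tr T_n(f)T_n(g)^\T\to\sum_kf_kg_k$, which gives $\theta'$.

In the Fourier basis, the entries of $U_n^*\Phi_n$ and of $\Phi_n^\T J_nU_n$ tend to $0$ uniformly, because $n^{-1/2}\sum_{i\le n}|x_i|\to0$ for $x\in\ell^2$. So $L$ is Gaussian, and $K_L=(\Phi(z)^\T\overline{\Phi(z')})^{\otimes2}$. The $(i,j)$ entry of $J_nU_nU_n^\T J_n$ is $1$ if $n$ divides $i+j$ and $0$ otherwise. Thus $\Phi_n(z)^\T J_nU_nU_n^\T J_n\Phi_n(z')\to0$, which gives $K'_L=0$. All regular subsequences therefore lead to the announced law of $L+G$.

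\subsection{Proof of Corollary \ref{cor:BCC}}

Here condition (a) holds. In \cite{BCC} one writes $T_n(\bfa)=\mathsf C_n-\mathsf P_n\mathsf Q_n$, where $\mathsf C_n$ is circulant and $\mathsf P_n,\mathsf Q_n^\T$ are bounded with a fixed number of columns. Let $\mathsf R_n=(z-\mathsf C_n)^{-1}$ and $\mathsf S_n=M_n+\mathsf P_n\mathsf Q_n$. The field studied there is
\[
\mathsf W_n=\frac{\sqrt n}{\sigma_n}\mathsf Q_n\big((z-\mathsf S_n)^{-1}-\mathsf R_n\big)\mathsf P_n .
\]
It has the form \eqref{eq:DW} for the triple $(\sigma_nU_n^*\mathsf R_nU_n/\sqrt n,\ U_n^*\mathsf R_n\mathsf P_n,\ \mathsf Q_n\mathsf R_nU_n)$, and the associated determinant is $\mathsf D_n=\det(z-\mathsf S_n)/\det(z-\mathsf C_n)$. As $\mathsf C_n$ is normal with eigenvalues $\bfa(e^{2\mathrm i\pi k/n})$, Theorem \ref{th:res} applies on $\bigcup_\delta\cR_{\sigma,\delta}$.

It shows that $\mathsf S_n$ has no eigenvalue in a given compact subset with probability tending to $1$, that $\mathsf W_n$ is tight, and that its accumulation points are of the form $\mathsf L+\mathsf G$. Their kernels are $K_{\mathsf L}/(1-\vartheta)$ and $K'_{\mathsf L}/(1-\varrho\vartheta')$. By Subsection \ref{sub:RAF}, the kernels of $\mathsf L$ are the limits of those of the linear term, and $\mathsf L$ is Gaussian when the coefficients of that term tend to $0$ uniformly. These are the only points where more than $(H_0)$ is used in \cite[Section 5]{BCC} to prove their Theorem 1.2 and the convergence statement of their Theorem 1.3.

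Their limiting function is the limit in law of $(\sqrt n/\sigma_n)^d\det(z-M_n)/\det(z-\mathsf S_n)$, where again we may assume $\delta=d\ge1$. By \eqref{eq:factor}, the modulus of this ratio at a fixed $z$ is
\[
\frac{|\det T_{n+d}(\bfb_z)|}{|\det(z-\mathsf C_n)|}\cdot\frac{|D_n(z)|}{|\mathsf D_n(z)|}\cdot\big|\det\big(W_n(z)+o(1)\big)\big| .
\]
Both terms of the first fraction are of exact order $\exp(n\int\log|\bfa-z|\,d\mu)$, by the strong Szeg\H{o} theorem and the product formula for circulant determinants \cite[Theorem 2.1 and Section 4.2]{BCC}. The inverse of the second fraction is bounded in probability. Along a further regular subsequence, the last factor converges in law to $|\varphi(z)|$, which is almost surely positive for a suitable $z$. Their function is thus almost surely nonzero at this point. \qed

\subsection{Sharpness of the decay condition: proof of Proposition \ref{prop:sharp}}

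Let $\beta=\gamma+1/2$, $n_j=2^{2^j}$, and
\[
h(\zeta)=\frac18\sum_{j\ge1}n_j^{-\beta}\zeta^{n_j},\qquad
\bfa(\lambda)=\lambda\big(1+h(1/\lambda)\big),\qquad\Omega=\{|z|<1/4\}.
\]
The Fourier tails are as stated. Since $\sum_jn_j^{-\beta}<1$, we have $|\bfa-z|\ge5/8$ for $z\in\bar\Omega$, and $\bar\Omega\subset\cR_{\sigma,1}$. The matrices $T_m(\bfb_z)$ are lower triangular. Therefore $E_n(z)=\Phi(z)_{n+1}$ is the coefficient of $\zeta^n$ in $1/(1-z\zeta+h(\zeta))$.

For $n=n_j$, this coefficient is the sum of $-n^{-\beta}/8$ and of the same coefficient with $h$ truncated at degree $n_{j-1}=\sqrt n$. The latter is $O(e^{-c\sqrt n})$, by Cauchy's estimate on the circle of radius $1+1/\sqrt n$. So $\sqrt nE_n/\sigma_n\to-1$ uniformly along $(n_j)$. By the argument of Subsection \ref{sub:main}, the outliers converge along $(n_j)$ to the zeros of $W+1$, where $W=L+G$.

It remains to distinguish these from the zeros of $W$. By Parseval's identity, $W$ is centered Gaussian with kernels $\theta^2/(1-\sigma^2\theta)$ and $0$. As $\bfa$ is odd, $\theta(-z,-z')=\theta(z,z')$, so $W(0)$ and its derivative $W'(0)$ are independent. Their variances $v_0,v_1$ are positive, since $\Phi(z)=(1,z,\ldots)^\T$. By the Kac--Rice formula, the zeros of $W+x$ have a continuous intensity, whose value at the origin is $e^{-|x|^2/v_0}v_1/(\pi v_0)$. It differs for $x=0$ and $x=1$. \qed

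\subsection{Exponentially small noise: proof of Theorem \ref{th:exp}}

(i) A neighborhood of infinity was treated in Subsection \ref{sub:stable}. By a finite covering, it is enough to consider a neighborhood, with compact closure in $\{\delta_t=0\}$, of a given point, where $\alpha<t<1/\alpha$. On it, \eqref{eq:conj} and Lemma \ref{le:stab} give $\|(T_n(\bfa)-z)^{-1}\|\le C\max(t,1/t)^n$. With $d=0$ in \eqref{eq:BPQ}, we get $\|B_n\|_\HS\le\sigma_n\|A_n\|\to0$. We conclude by Theorem \ref{th:res}(i) and \eqref{eq:factor}.

(ii) By compactness, there are $t_-<\alpha<t_+<1$ such that $\bfb_z^{[t]}$ is admissible for all $z\in\bar\Omega$ and $t\in[t_-,t_+]$. By \eqref{eq:conj} and Lemma \ref{le:stab}, $T_m(\bfb_z)$ is invertible for large $n$ and, uniformly on $\bar\Omega$,
\[
\|A_n\|\le Ct_+^{-n},\qquad\|E_n\|\le Ct_-^n,\qquad\|\Psi_n\|\le C .
\]
So $\|B_n\|_\HS\to0$ and $\sqrt n\|E_n\|/\sigma_n\to0$. Formula \eqref{eq:conj} with $t=\alpha$ and the Gohberg--Feldman theorem give $\|\Psi_n(z)-\Phi_n(z)\|\to0$. Finally, the columns of $\Phi(z)$ are in $\ell^2$ and $T(\bfb_z)\Phi(z)=(\bfe_1,\ldots,\bfe_d)$. They are therefore linearly independent elements of $\ker(T(\bfa)-z)$, and Proposition \ref{prop:nondeg} applies. We conclude as in Subsection \ref{sub:main}, with $\vartheta=\vartheta'=0$. \qed

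\section{Central limit theorem for random matrix products}\label{sec:CLT}

In this section we prove Theorem \ref{th:res}. We work under its hypotheses, and write $X$ for $X_n$. Set
\[
\tau_{n,k}=\Tr(B_nX)^k\quad(k\ge1),\qquad w_{n,k}=Q_nX(B_nX)^kP_n\quad(k\ge0).
\]
With the matrix $Z=P_n\bfe_q\bfe_p^\T Q_n$, of rank at most one, we have $(w_{n,k})_{pq}=\Tr\big(ZX(B_nX)^k\big)$.

\subsection{Second moments of determinants}

For $B\in M_n(\C)$, write $\det(I-tBX)=\sum_{k\ge0}t^k\Delta_k(B,X)$.

\begin{lem}\label{le:L2}
Let $(X_{ij},\hat X_{ij})$ be iid pairs of centered variables of variance one, and let $\eta=\E[X_{11}\overline{\hat X_{11}}]$. Then
\[
\E|\Delta_k(B,X)|^2\le\|B\|_\HS^{2k},\qquad
\E|\Delta_k(B,X)-\Delta_k(B,\hat X)|^2\le2|1-\eta^k|\,\|B\|_\HS^{2k}.
\]
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, $\Delta_k(B,X)=(-1)^k\sum_{|I|=|J|=k}\det B_{I,J}\det X_{J,I}$. Expand the minors of $X$. Each monomial is a product of $k$ distinct entries, and no two monomials use the same set of entries. Hence
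\[
\E\big[\Delta_k(B,X)\overline{\Delta_k(B,\hat X)}\big]=\eta^k\,k!\sum_{I,J}|\det B_{I,J}|^2,
\]
and the same formula holds with $\eta=1$ when the two matrices are equal. The last sum is the $k$-th elementary symmetric function of the eigenvalues of $BB^*$. It is at most $(\Tr BB^*)^k/k!$.
\end{proof}

Put $\Delta_{n,k}=\Delta_k(B_n,X)$, and define $d\times d$ matrices $N_{n,k}$ by
\[
\det(I-tB_nX)\,Q_nX(I-tB_nX)^{-1}P_n=\sum_{k\ge0}t^kN_{n,k}.
\]
Thus $D_n=\sum_k\Delta_{n,k}$ and $W_n=N_n/D_n$, where $N_n=\sum_kN_{n,k}$. The formula for the determinant of a rank one perturbation shows that, for any $\veps\ne0$ and $Z$ as above,
\begin{equation}\label{eq:N}
(N_{n,k})_{pq}=\veps^{-1}\big(\Delta_{k+1}(B_n,X)-\Delta_{k+1}(B_n+\veps Z,X)\big).
\end{equation}
On a compact subset of $\Omega$, for small $\veps$ and large $n$, both $\|B_n\|_\HS$ and $\|B_n+\veps Z\|_\HS$ are bounded by a constant less than $1$. By Lemma \ref{le:L2} and \eqref{eq:mean}, for each compact $\Gamma\subset\Omega$ there are $C$ and $r<1$ such that, for $n$ large and all $k$,
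\begin{equation}\label{eq:geom}
\E\sup_\Gamma\big(|\Delta_{n,k}|+\|N_{n,k}\|\big)\le Cr^k .
\end{equation}

Finally, as formal power series in $t$,
\begin{equation}\label{eq:Newton}
\sum_kt^k\Delta_{n,k}=\exp\Big(-\sum_{k\ge1}\frac{t^k}k\tau_{n,k}\Big),\qquad
\sum_kt^kN_{n,k}=\Big(\sum_kt^k\Delta_{n,k}\Big)\Big(\sum_kt^kw_{n,k}\Big).
\end{equation}
Since $\Delta_{n,0}=1$, each member of either family $(\Delta_{n,k},N_{n,k})_k$ or $(\tau_{n,k},w_{n,k})_k$ is a polynomial in finitely many members of the other. These polynomials do not depend on $n$.

\subsection{Joint limit of traces and entries}

\begin{prop}\label{prop:CLT}
Along a subsequence as in Theorem \ref{th:res}(ii), the fields $\tau_{n,k}$ and $w_{n,k}$ converge jointly, in finite-dimensional laws, to mutually independent fields $\tau_k$ and $w_k$. We have $w_0=L$. For $k\ge1$, $w_k$ is centered Gaussian with kernels $\vartheta^kK_L$ and $(\varrho\vartheta')^kK'_L$. The field $\tau_k$ is Gaussian, with mean $(\varrho\vartheta'(z,z))^{k/2}$ for even $k$ and $0$ for odd $k$, and after centering its kernels are $k\vartheta^k$ and $k(\varrho\vartheta')^k$.
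\end{prop}

\begin{proof}
\emph{Step 1: expansion of the moments.}
Assume first that $X_{11}$ is bounded. Consider a finite product of variables $\tau_{n,k}(z)$, $w_{n,k}(z)_{pq}$ and their conjugates, with various $k,z,p,q$. Each factor is a trace in which $X$, or $\bar X$, alternates with deterministic matrices. These matrices have bounded Hilbert--Schmidt norms. Those equal to some $B_n(z)$ or its conjugate will be called \emph{light}: their operator norm tends to $0$. The others have rank at most one.

Let $\cS$ be the set of occurrences of $X$ or $\bar X$ in the product. Let $\nu$ be the permutation of $\cS$ sending an occurrence to the next one in its trace, cyclically. Let $Z_s$ be the deterministic matrix between $s$ and $\nu s$, and let $X^{(s)}\in\{X,\bar X\}$ be the matrix at $s$. The product equals
\[
\sum_{i,j\colon\cS\to\{1,\ldots,n\}}\ \prod_{s\in\cS}X^{(s)}_{i_sj_s}\,(Z_s)_{j_si_{\nu s}} .
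\]
Mixed cumulants of distinct entries vanish, and the entries are centered. By the moment-cumulant formula, the expectation is therefore $\sum_\pi\kappa_\pi\Sigma_\pi$, where $\pi$ runs over the partitions of $\cS$ without singletons. Here $\kappa_\pi$ is the product over the blocks $b$ of the joint cumulants of $(X_{11}^{(s)})_{s\in b}$, and
\[
\Sigma_\pi=\sum_{(i_b,j_b)_{b\in\pi}}\ \prod_{s\in\cS}(Z_s)_{j_{[s]}\,i_{[\nu s]}},
\]
with $[s]$ the block of $s$. There is no constraint on the indices.

This is the sum of Lemma \ref{le:graph} for a bipartite multigraph with one edge for each $s\in\cS$, and two vertices, both of degree $|b|\ge2$, for each block $b$. So $\Sigma_\pi=O(1)$, and $\Sigma_\pi=o(1)$ unless the connected component of every light edge is a double edge. A double edge formed by $s$ and $s'$ contributes the factor $\Tr(Z_sZ_{s'}^\T)$, which is $o(1)$ if one matrix is light and the other has rank at most one. Up to $o(1)$, we may thus keep only the partitions with the following property:
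\begin{itemize}
\item[$(*)$] if $Z_s$ is light, there is $s'\ne s$ such that $Z_{s'}$ is light and $\{s,s'\}$ and $\{\nu s,\nu s'\}$ are blocks.
\end{itemize}

\smallskip\noindent\emph{Step 2: the surviving partitions.}
Let $\cS_0$ be the set of occurrences which belong to factors $w_{n,0}$ or their conjugates. Draw an arc from $s$ to $\nu s$ whenever $Z_s$ is light. The isolated points are then exactly those of $\cS_0$. A factor $\tau_{n,k}$ gives a directed cycle with $k$ arcs, and a factor $w_{n,k}$, $k\ge1$, gives a directed path with $k$ arcs.

Property $(*)$ says that $\pi$ is the union of an arbitrary partition of $\cS_0$ without singletons and of a pairing of $\cS\setminus\cS_0$ which, seen as an involution, is an automorphism of this directed graph. Both $\kappa_\pi$ and $\Sigma_\pi$ factor over these two parts. The sum over the partitions of $\cS_0$ is exactly the expectation of the product of the factors in $\cS_0$.

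An involutive automorphism without fixed point acts on the components in one of three ways.
\begin{itemize}
\item It exchanges two paths with $k$ arcs, in the only possible way. If exactly one of the two factors is conjugated, the weight is $\Tr(ZZ'^*)\,(\Tr B_n(z)B_n(z')^*)^k$. If none is, the weight is $\varrho^{k+1}\Tr(ZZ'^\T)\,(\Tr B_n(z)B_n(z')^\T)^k$. Here $Z$ and $Z'$ are the two matrices of rank at most one.
\item It exchanges two cycles with $k$ arcs, in one of $k$ ways. Each way has weight $(\Tr B_n(z)B_n(z')^*)^k$ or $(\varrho\Tr B_n(z)B_n(z')^\T)^k$, in the same two cases.
\item It rotates a cycle of even length $k$ by half a turn. The weight is $(\varrho\Tr B_n(z)B_n(z)^\T)^{k/2}$.
\end{itemize}
Conjugating the factors conjugates the weights. The numbers $\Tr(ZZ'^*)$ and $\varrho\Tr(ZZ'^\T)$ are the entries of the kernels of $w_{n,0}$, which converge to $K_L$ and $K'_L$. In the limit, the sum over the pairings is thus Wick's formula for the Gaussian fields of the statement.

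The entries of $w_{n,0}(z)$ are uniformly subgaussian. Their joint moments therefore converge to those of $L$, and the limiting joint law is determined by its moments. This proves the proposition for bounded entries.

\smallskip\noindent\emph{Step 3: truncation.}
For a large integer $M$, let $X^M_{ij}$ be the variable $X_{ij}\mathbf 1_{|X_{ij}|\le M}$, centered and normalized to have variance one. A superscript $M$ indicates that $X$ is replaced by $X^M$. As $M\to\infty$, $X^M_{11}\to X_{11}$ in $L^2(\dP)$.

Fix $k$ and $z$. By Lemma \ref{le:L2} and \eqref{eq:N}, the variables $\Delta_{n,k}(z)$, $N_{n,k}(z)$ and their truncated versions are bounded in $L^2(\dP)$, and the differences tend to $0$ in $L^2(\dP)$ as $M\to\infty$, uniformly in $n$. Polynomials are uniformly continuous on bounded sets, so \eqref{eq:Newton} gives, for every $\veps>0$,
\begin{equation}\label{eq:trunc}
\lim_{M\to\infty}\sup_n\dP\big(|\tau_{n,k}(z)-\tau^M_{n,k}(z)|+\|w_{n,k}(z)-w^M_{n,k}(z)\|>\veps\big)=0 .
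\end{equation}

The limit law in the statement depends only on $\varrho$, $\vartheta$, $\vartheta'$ and the law of $L$, so we are free to extract further subsequences. By tightness, we may assume that $w^M_{n,0}$ converges in law to some $L^M$ for each $M$. Steps 1 and 2 apply to $X^M$. Since $\sup_n\E\|w_{n,0}(z)-w^M_{n,0}(z)\|^2\to0$, the finite-dimensional laws and the kernels of $L^M$ converge to those of $L$. Also $\E(X^M_{11})^2\to\varrho$. Hence the limit laws for $X^M$ converge, as $M\to\infty$, to the law in the statement. Together with \eqref{eq:trunc}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{th:res}}

By Montel's theorem and tightness, any subsequence contains one as in (ii). It is therefore enough to prove both parts along such a subsequence.

By \eqref{eq:geom}, each $\Delta_{n,k}$ and each $N_{n,k}$ is tight as a random analytic function. By \eqref{eq:Newton}, so are $\tau_{n,k}$ and $w_{n,k}$. The convergence in Proposition \ref{prop:CLT} thus holds jointly in the spaces of analytic functions on $\Omega$.

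We have $|\varrho\vartheta'(z,z)|\le\vartheta(z,z)$, hence
\[
\E|\tau_k(z)|^2\le(k+1)\vartheta(z,z)^k,\qquad
\E\|w_k(z)\|_\HS^2=\vartheta(z,z)^k\,\E\|L(z)\|_\HS^2 .
\]
On compact sets, $\vartheta(z,z)$ is bounded by a constant less than $1$. By \eqref{eq:mean}, the series $\sum_k\tau_k/k$ and $G=\sum_{k\ge1}w_k$ almost surely converge absolutely and locally uniformly. The field $G$ is centered Gaussian, independent of $L$, and has kernels \eqref{eq:G}.

Define $\Delta_{\infty,k}$ and $N_{\infty,k}$ from $(\tau_k,w_k)$ by \eqref{eq:Newton}. By continuity, $(\Delta_{n,k},N_{n,k})_k$ converges in law to $(\Delta_{\infty,k},N_{\infty,k})_k$. Absolute convergence allows us to set $t=1$ in the limiting identities:
\[
\sum_k\Delta_{\infty,k}=D:=\exp\Big(-\sum_{k\ge1}\frac{\tau_k}k\Big),\qquad
\sum_kN_{\infty,k}=D\,(L+G).
\]
By \eqref{eq:geom}, the tails of the series for $D_n$ and $N_n$ are small uniformly in $n$. So $(D_n,N_n)$ converges in law to $(D,D(L+G))$, locally uniformly on $\Omega$. The function $D$ has no zeros. Hence, for compact $\Gamma$, the variable $\inf_\Gamma|D_n|$ converges in law to an almost surely positive limit. Since $W_n=N_n/D_n$, both (i) and (ii) follow from the continuous mapping theorem. \qed

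\section{Appendix}

\subsection{Random analytic functions and linear forms}\label{sub:RAF}

Let $f$ be a random analytic function on $\Omega$, and let $\Gamma'\subset\Omega$ be a compact neighborhood of a compact set $\Gamma$. The mean value inequality gives
\begin{equation}\label{eq:mean}
\E\sup_\Gamma|f|^2\le C_{\Gamma,\Gamma'}\sup_{z\in\Gamma'}\E|f(z)|^2 .
\end{equation}
We use two standard facts, see \cite[Section 2]{Shirai}. A sequence $(f_n)$ is tight if $\sup_\Gamma|f_n|$ is tight for each compact $\Gamma$, and then finite-dimensional convergence implies convergence in law. If $\Omega$ is connected, $f_n\to f$ in law, and $f$ is almost surely not identically zero, then the point processes of zeros, counted with multiplicities, converge in law for the vague topology.

In particular, fields of the form $Q_nX_nP_n$ with locally bounded $P_n,Q_n$ are tight, since $\E\|Q_nX_nP_n\|_\HS^2=\|Q_n\|_\HS^2\|P_n\|_\HS^2$. Together with Montel's theorem for $\theta'_n$, this gives the existence of regular subsequences.

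The variables $|\sum c_{ij}X_{ij}|^2$, with $\sum|c_{ij}|^2\le1$, are uniformly integrable. Indeed, write $X_{ij}$ as the sum of a bounded centered variable and a centered variable of small variance. This splits the linear form into a term bounded in $L^4$ and a term uniformly small in $L^2$. So the first and second moments of such forms pass to limits in law. If $\max|c_{ij}|\to0$, Lindeberg's condition holds.

\subsection{Norm bound for sums over graphs}

\begin{lem}\label{le:graph}
Let $(V,E)$ be a finite multigraph without loops, with all degrees at least two. To each edge $e$, with endpoints $e_-$ and $e_+$, attach $Z_e\in M_n(\C)$. Then
\[
\Big|\sum_{i\colon V\to\{1,\ldots,n\}}\ \prod_{e\in E}(Z_e)_{i_{e_-}i_{e_+}}\Big|\le\prod_{e\in E}\|Z_e\|_\HS .
\]
If the connected component of a given edge $f$ is not a double edge, that is, does not consist of exactly two parallel edges, then the factor $\|Z_f\|_\HS$ can be replaced by $\|Z_f\|$.
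\end{lem}

\begin{proof}
Consider more generally a family of tensors in which every index belongs to at least two tensors. To \emph{merge} two of them, multiply them and sum over those common indices which belong to no other tensor. The total sum is unchanged, and every remaining index still belongs to at least two tensors. The Euclidean norm of the merged tensor is at most the product of the two norms, because
\[
\sum_{a,a',c}\Big|\sum_bS_{abc}S'_{a'bc}\Big|^2\le\sum_c\Big(\sum_{a,b}|S_{abc}|^2\Big)\Big(\sum_{a',b}|S'_{a'bc}|^2\Big).
\]
Merging until a scalar is left proves the first claim.

For the second claim, begin by merging $f$ with an adjacent edge $g$. By assumption, at most one index is summed. Up to transposing $Z=Z_f$ and $Z'=Z_g$, the merged tensor is one of
\[
\sum_jZ_{ij}Z'_{jl},\qquad Z_{ij}Z'_{jl},\qquad\sum_jZ_{ij}Z'_{ij},\qquad Z_{ij}Z'_{ij}.
\]
The first is a matrix product. For the other three, use that the rows and columns of $Z$ have norm at most $\|Z\|$. In each case the Euclidean norm is at most $\|Z\|\,\|Z'\|_\HS$.
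\end{proof}

\subsection{Polynomials of random series}

\begin{lem}\label{le:anti}
Let $\zeta_1,\zeta_2,\ldots$ be independent complex random variables with $\sup_{j,x}\dP(\zeta_j=x)\le1-c$ for some $c>0$. Let $v_j\in\C^N$ be such that $S=\sum_j\zeta_jv_j$ converges almost surely and $\{v_j:j>m\}$ spans $\C^N$ for every $m$. Then $\dP(p(S)=0)=0$ for every nonzero polynomial $p$ on $\C^N$.
\end{lem}

\begin{proof}
Let $k\ge1$ be the degree of $p$ and let $\mathcal F=\{p(S)=0\}$. Given $\veps>0$, choose $m$ and an event $\mathcal F'$, depending only on $\zeta_1,\ldots,\zeta_m$, with $\dP(\mathcal F\triangle\mathcal F')\le\veps$.

Any spanning set contains a direction along which the derivative of a given nonconstant polynomial has degree exactly one less. So we can choose successively $m<j_1<\cdots<j_k$ such that the constant $\chi=\partial_{v_{j_1}}\cdots\partial_{v_{j_k}}p$ is not zero.

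Let $(\zeta'_j)$ be an independent copy of $(\zeta_j)$. For $I\subset\{j_1,\ldots,j_k\}$, let $S^I$ be the series with $\zeta_j$ replaced by $\zeta'_j$ for $j\in I$. Then
\[
\sum_I(-1)^{|I|}p(S^I)=\chi\prod_{l=1}^k(\zeta_{j_l}-\zeta'_{j_l}).
\]
The right-hand side is independent of $\mathcal F'$ and is nonzero with probability at least $c^k$. When it is nonzero, so is some $p(S^I)$. On the other hand, for each $I$,
\[
\dP\big(\mathcal F'\cap\{p(S^I)\ne0\}\big)=\dP(\mathcal F'\setminus\mathcal F)\le\veps .
\]
Hence $c^k\dP(\mathcal F')\le2^k\veps$, and $\dP(\mathcal F)\le(1+(2/c)^k)\veps$. Let $\veps\to0$.
\end{proof}

\end{document}
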